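\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Ht}{\widetilde{\HH}}
\newcommand{\Hh}{\widehat{\HH}}
\newcommand{\eqdefa}{\overset{\mathrm{def}}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

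\begin{document}

\title[The Riemann--Lebesgue theorem on the Heisenberg group]
{A short proof of the Riemann--Lebesgue theorem on the frequency space of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahouri, Chemin and Danchin proved that the Fourier transform of an integrable function on the Heisenberg group $\HH^d$, written in the Hermite basis, extends to a continuous function vanishing at infinity on an explicit complete metric space $\Hh^d$. They also computed its values at zero vertical frequency.

We give a short and self-contained proof of this theorem. Along a ray, the kernel of the Fourier transform solves a three-term differential system. One Gronwall-type inequality for that system yields the existence of the limit kernel, its integral formula, and the decay away from the diagonal. No series expansion of the kernel and no property of Laguerre or Bessel functions is needed.
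\end{abstract}

\maketitle

\section*{Introduction}

On a locally compact Abelian group, the Fourier transform of an integrable function is continuous on the dual group and vanishes at infinity. For $\R^n$ the proof takes a few lines. The characters are bounded by $1$ and depend continuously on the frequency, which gives continuity. One integration by parts gives decay for test functions, and density does the rest.

For a noncommutative group the Fourier transform is operator valued, and it is less clear what the corresponding statement should be. We are concerned here with the Heisenberg group $\HH^d$. Its points are written $w=(Y,s)=(y,\eta,s)$, with $Y$ in $T^\star\R^d=\R^d\times\R^d$ and $s$ in $\R$. Its law is
$$
w\cdot w'\eqdefa\bigl(y+y',\ \eta+\eta',\ s+s'+2\langle\eta,y'\rangle-2\langle\eta',y\rangle\bigr),
$$
and its Haar measure is the Lebesgue measure. The usual Fourier transform of $f\in L^1(\HH^d)$ is the family of operators on $L^2(\R^d)$ given, for real $\lam\neq0$, by
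$$
\cF^{\HH}(f)(\lam)\eqdefa\int_{\HH^d}f(w)\,U^\lam_w\,dw\with
U^\lam_wu(x)\eqdefa e^{-i\lam(s+2\langle\eta,x-y\rangle)}u(x-2y).
$$
In \cite{bcd}, Bahouri, Chemin and Danchin regard the matrix entries of these operators in the Hermite basis as one scalar function on a metric space. Their main theorem says that this function extends continuously to the completion, that it vanishes at infinity, and that on the added points, which correspond to $\lam=0$, it is given by an explicit kernel $\cK$. Their later work \cite{bcd2} on tempered distributions uses this result.

The proof in \cite{bcd} has three parts. The existence of $\cK$ comes from a double power series and from the asymptotics of powers of the creation and annihilation operators. The formula for $\cK$ is then recovered from symmetries, a convolution identity and three differential equations, one of which requires a study of measures concentrating at $\lam=0$. The decay comes from the left and right invariant Laplacians. L\'evy \cite{levy} has carried this scheme over to all two-step groups.

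There is a quicker route if one quotes the theory of special functions. The matrix entries of $U^\lam_w$ have a closed form in terms of Laguerre polynomials (see \cite[Chapter 1]{folland} or \cite[Chapter 1]{thangavelu}). The Mehler--Heine formula \cite[Theorem 8.1.3]{szego} turns those of large degree into Bessel functions, and Bessel's integral leads to $\cK$. The passage from Laguerre to Bessel functions is classical in this subject and underlies the description of the Heisenberg fan (see e.g.\ \cite{bjrw,ff,geller}). On that route the work is done by the three quoted formulae, and the decay at infinity still calls for its own argument.

The purpose of this paper is to give a proof that needs none of this and stays close to the Euclidean one. We never compute the matrix entries. We only note that along a ray they solve a three-term differential system, and that $\cK$ solves the same system with frozen coefficients and the same initial data. An elementary inequality compares the two solutions, and the same inequality shows that entries far from the diagonal are small.

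The ingredients, taken one by one, are known. The first order relations \eqref{eq:ladder} are standard for special Hermite functions \cite[Chapter 1]{thangavelu}. The idea that creation and annihilation operators act as multiples of shifts on highly excited states is the basis of \cite[Lemma 2.2]{bcd}, and the resulting Bessel limit is familiar in quantum optics (see e.g.\ \cite{pct}). The iteration in Lemma \ref{lem:gronwall} is the usual way of bounding propagation on a lattice, as in \cite{lr}. Our contribution is the observation that they suffice for the whole theorem.

\section{Results}\label{s:results}

We keep the notation of \cite{bcd}, and the numbers of the statements quoted from that paper refer to its arXiv version of September 2016. None of those statements is used in the proofs.

Let $(H_n)_{n\in\N^d}$ be the orthonormal family of Hermite functions (see the Appendix), and set $H_{n,\lam}(x)\eqdefa|\lam|^{\frac d4}H_n(|\lam|^{\frac12}x)$ for $\lam\neq0$.

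\begin{definition}
{\sl Let $\Ht^d\eqdefa\N^d\times\N^d\times(\R\setminus\{0\})$. For $f$ in $L^1(\HH^d)$ and $\wh w=(n,m,\lam)$ in $\Ht^d$, we set
$$
\cF_\HH f(\wh w)=\wh f_\HH(\wh w)\eqdefa\bigl(\cF^{\HH}(f)(\lam)H_{m,\lam}\,\big|\,H_{n,\lam}\bigr)_{L^2}.
$$}
\end{definition}

Writing out the scalar product gives
\begin{align}
\label{eq:defF}
\wh f_\HH(\wh w)&=\int_{\HH^d}\overline{e^{is\lam}\,\cW(\wh w,Y)}\,f(Y,s)\,dY\,ds\with\\
\label{eq:defW}
\cW(\wh w,Y)&\eqdefa\int_{\R^d}e^{2i\lam\langle\eta,x-y\rangle}H_{n,\lam}(x)\,H_{m,\lam}(x-2y)\,dx.
\end{align}
The Hermite functions are orthonormal and are tensor products. Hence, with $Y_j=(y_j,\eta_j)$,
\begin{equation}\label{eq:Wbasic}
|\cW(\wh w,Y)|\leq1,\qquad\cW(\wh w,0)=\delta_{n,m}\andf
\cW(\wh w,Y)=\prod_{j=1}^d\cW(n_j,m_j,\lam,Y_j).
\end{equation}

We write $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms, and $\R_\pm$ for the closed half-lines. The set $\Ht^d$ carries the distance
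$$
\wh d(\wh w,\wh w')\eqdefa\bigl|\lam(n+m)-\lam'(n'+m')\bigr|_1+\bigl|(m-n)-(m'-n')\bigr|_1+|\lam-\lam'|.
$$
As in \cite{levy}, it is convenient to see $\Ht^d$ as a subset of $\R^d\times\Z^d\times\R$, endowed with the $\ell^1$ distance, through the isometry $(n,m,\lam)\mapsto(\lam(n+m),m-n,\lam)$. The completion is then just the closure. We recall its description from \cite{bcd}.

\begin{proposition}\label{prop:completion}
{\sl The completion of $\Ht^d$ is
$$
\Hh^d=\Ht^d\cup\Hh^d_0\with\Hh^d_0\eqdefa\bigl((\R_-)^d\cup(\R_+)^d\bigr)\times\Z^d,
$$
where $(\dot x,k)\in\Hh^d_0$ stands for the point $(\dot x,k,0)$. Closed bounded subsets of $\Hh^d$ are compact. Each point of $\Ht^d$ has a neighborhood which is contained in $\Ht^d$ and on which $(n,m)$ is constant.}
\end{proposition}

\begin{proof}
Let $(\lam_p(n_p+m_p),m_p-n_p,\lam_p)$ tend to $(\dot x,k,\lam)$. If $\lam\neq0$, the integer vectors $n_p+m_p$ and $m_p-n_p$ converge, so $(n_p,m_p)$ is eventually constant and the limit is in $\Ht^d$. This also gives the last assertion. If $\lam=0$, then $\dot x$ lies in the closed set $(\R_-)^d\cup(\R_+)^d$. Conversely, a point $(\dot x,k)$ of $(\R_\pm)^d\times\Z^d$ is reached with $\lam_p=\pm1/p$, $n_{p,j}=\lfloor p|\dot x_j|/2\rfloor+|k_j|$ and $m_p=n_p+k$. Finally, $\Hh^d$ is closed in $\R^{2d+1}$, which gives the compactness.
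\end{proof}

We can now state the main theorem of \cite{bcd}, which is Theorem 1.3 there. We denote by $\cC_0(\Hh^d)$ the space of continuous functions on $\Hh^d$ that vanish at infinity, with the supremum norm. By Proposition \ref{prop:completion}, such functions are uniformly continuous.

\begin{theorem}[Bahouri, Chemin and Danchin]\label{th:main}
{\sl For every $f$ in $L^1(\HH^d)$, the function $\wh f_\HH$ has a continuous extension to $\Hh^d$. The resulting linear map $\cF_\HH$ is bounded from $L^1(\HH^d)$ to $\cC_0(\Hh^d)$, with norm at most $1$. For all $(\dot x,k)$ in $\Hh^d_0$,
\begin{equation}\label{eq:boundary}
\wh f_\HH(\dot x,k)=\int_{\HH^d}\overline{\cK_d(\dot x,k,Y)}\,f(Y,s)\,dY\,ds
\with\cK_d(\dot x,k,Y)\eqdefa\prod_{j=1}^d\cK(\dot x_j,k_j,Y_j),
\end{equation}
where
\begin{equation}\label{eq:defK}
\cK(\dot x,k,y,\eta)\eqdefa\frac1{2\pi}\int_{-\pi}^\pi
e^{i\left(2|\dot x|^{\frac12}(y\sin z+\eta\sgn(\dot x)\cos z)+kz\right)}\,dz.
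\end{equation}}
\end{theorem}

In \cite{bcd} this result is applied to functions of the variable $Y$ alone. We include that application, although our proof of Theorem \ref{th:main} does not depend on it. Define measures $d\wh w$ and $\mu_\pm$ on $\Hh^d$ by
$$
\int\theta\,d\wh w\eqdefa\sum_{n,m\in\N^d}\int_\R\theta(n,m,\lam)\,|\lam|^d\,d\lam\andf
\int\theta\,d\mu_\pm\eqdefa2^{-d}\sum_{k\in\Z^d}\int_{(\R_\pm)^d}\theta(\dot x,k)\,d\dot x.
$$
For $g$ in $L^1(T^\star\R^d)$ and $\chi$ in $\cS(\R)$, set
$$
\cG_\HH g(\dot x,k)\eqdefa\int_{T^\star\R^d}\overline{\cK_d(\dot x,k,Y)}\,g(Y)\,dY\andf
\wh\chi(\tau)\eqdefa\int_\R e^{-is\tau}\chi(s)\,ds.
$$

\begin{theorem}\label{th:horizontal}
{\sl Let $g$ be in $L^1(T^\star\R^d)$ and $\chi$ in $\cS(\R)$, and let $c_\pm\eqdefa\int_{\R_\pm}\wh\chi(\tau)\,d\tau$. For every continuous compactly supported function $\theta$ on $\Hh^d$,
$$
\lim_{\e\to0^+}\int\cF_\HH\bigl(g\otimes\chi(\e\cdot)\bigr)\,\theta\,d\wh w
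=c_+\int(\cG_\HH g)\,\theta\,d\mu_++c_-\int(\cG_\HH g)\,\theta\,d\mu_-.
$$}
\end{theorem}

\begin{remark}
{\sl We have $c_++c_-=2\pi\chi(0)$, so that $c_+=c_-=\pi$ if $\chi$ is even and $\chi(0)=1$. Theorem 1.4 in the arXiv version of \cite{bcd} has $2\pi$ in place of both constants. The difference comes from the proof of Lemma 3.1 there, where an integral of $\wh\chi$ over a half-line is replaced by the integral over the whole line. It does not affect Theorem \ref{th:main}.}
\end{remark}

The paper is organized as follows. Section \ref{s:kernel} establishes the two properties of $\cW$ that we need: it tends to $\cK_d$ at the points of $\Hh^d_0$, and it is small when $m$ is far from $n$. Theorem \ref{th:main} is deduced in Section \ref{s:proof} by dominated convergence and one integration by parts. Section \ref{s:horizontal} contains the proof of Theorem \ref{th:horizontal}. The facts on Hermite functions that we use are proved in the Appendix.

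\section{The behavior of the kernel $\cW$}\label{s:kernel}

Everything rests on the following proposition.

\begin{proposition}\label{prop:key}
{\sl Let $Y$ be in $T^\star\R^d$. For every $(\dot x,k)$ in $\Hh^d_0$,
\begin{equation}\label{eq:limit}
\cW(\wh w,Y)\longrightarrow\cK_d(\dot x,k,Y)\quad\hbox{as }\ \wh w\in\Ht^d\ \hbox{ tends to }\ (\dot x,k).
\end{equation}
Moreover, if $|\lam|(|m|_\infty+1)\leq R$ and $N\eqdefa|m-n|_\infty\geq1$, then
\begin{equation}\label{eq:offdiag}
|\cW(n,m,\lam,Y)|\leq2\Bigl(\frac{8e^2R\,|Y|^2}N\Bigr)^{\frac N2}.
\end{equation}}
\end{proposition}

By \eqref{eq:Wbasic}, it is enough to treat the case $d=1$. Indeed, \eqref{eq:limit} can be checked factor by factor. For \eqref{eq:offdiag}, one keeps a factor with $|m_j-n_j|=N$ and bounds the others by $1$. So let $d=1$ until the end of this section.

Given $n\in\N$ and $\lam\neq0$, we write $\cW_m\eqdefa\cW(n,m,\lam,\cdot)$, and we agree that $H_{m,\lam}=0$ and $\cW_m=0$ for $m<0$. We also set
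$$
m_+\eqdefa\max(m,0),\qquad a_m\eqdefa\sqrt{2|\lam|m_+}\andf
\beta_Y(\dot x)\eqdefa|\dot x|^{\frac12}\bigl(y+i\eta\sgn\dot x\bigr).
$$
The function $\beta_Y$ is continuous on $\R$, including at $0$. The first lemma provides the differential system.

\begin{lemma}\label{lem:system}
{\sl Let $Z^\pm\eqdefa(\partial_y+2i\lam\eta)\pm i\sgn(\lam)(\partial_\eta-2i\lam y)$. For all $m$ in $\Z$,
\begin{equation}\label{eq:ladder}
Z^+\cW_m=-2a_m\cW_{m-1}\andf Z^-\cW_m=2a_{m+1}\cW_{m+1}.
\end{equation}
Consequently, for all $Y$ in $T^\star\R$,
\begin{equation}\label{eq:systemW}
\frac d{dt}\cW_m(tY)=b_{m+1}\cW_{m+1}(tY)-\overline{b_m}\,\cW_{m-1}(tY)\with b_m\eqdefa\beta_Y(2\lam m_+).
\end{equation}}
\end{lemma}

\begin{proof}
Differentiate under the integral sign in \eqref{eq:defW}, and let $M$ denote multiplication by the variable. Applying $\partial_y+2i\lam\eta$ replaces the function $H_{m,\lam}$ by $-2\partial H_{m,\lam}$, and applying $\partial_\eta-2i\lam y$ replaces it by $2i\lam MH_{m,\lam}$. Thus $Z^\pm$ replaces it by $-2(\partial\pm|\lam|M)H_{m,\lam}$, and \eqref{eq:ladder} follows from \eqref{eq:hermite}.

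Now fix $Y$ and let $\zeta\eqdefa y+i\eta\sgn\lam$. For any smooth function $u$ on $T^\star\R$,
$$
2\frac d{dt}u(tY)=\zeta\,(Z^-u)(tY)+\overline\zeta\,(Z^+u)(tY),
$$
because the terms of order zero, $4i\lam ty\eta\,u(tY)$ and $-4i\lam ty\eta\,u(tY)$, cancel. Since $b_m=a_m\zeta$, taking $u=\cW_m$ gives \eqref{eq:systemW}.
\end{proof}

The second lemma says that, in such a system, what happens $N$ indices away has an effect of order $C^N/N!$ only.

\begin{lemma}\label{lem:gronwall}
{\sl Let $N\geq1$ be an integer and let $B,\rho\geq0$. Let $(u_\ell)_{|\ell|\leq N}$ be $C^1$ functions on $[0,1]$ of modulus at most $2$, such that
$$
u_\ell(0)=0\andf|u_\ell'|\leq B\bigl(|u_{\ell-1}|+|u_{\ell+1}|\bigr)+\rho\quad\hbox{for }\ |\ell|<N.
$$
Then
$$
|u_0(1)|\leq\rho\,e^{2B}+2\,\frac{(2B)^N}{N!}\,.
$$}
\end{lemma}

\begin{proof}
Let $v_q(t)\eqdefa\max_{|\ell|\leq N-q}|u_\ell(t)|$ for $0\leq q\leq N$. Then $v_0\leq2$, and for $q<N$ we have $v_{q+1}(t)\leq\rho+2B\int_0^tv_q(t')\,dt'$. By induction on $q$,
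$$
v_q(t)\leq\rho\sum_{0\leq r<q}\frac{(2Bt)^r}{r!}+2\,\frac{(2Bt)^q}{q!}\,.
$$
Take $q=N$ and $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $b\eqdefa\beta_Y(\dot x)$. Definition \eqref{eq:defK} may be written
$$
\cK(\dot x,k,tY)=\frac1{2\pi}\int_{-\pi}^\pi\exp\bigl(t\,(b\,e^{iz}-\overline b\,e^{-iz})\bigr)\,e^{ikz}\,dz,
$$
where the exponent is purely imaginary. Hence, for all $k$ in $\Z$, we have $|\cK|\leq1$, $\cK(\dot x,k,0)=\delta_{k,0}$ and
\begin{equation}\label{eq:systemK}
\frac d{dt}\cK(\dot x,k,tY)=b\,\cK(\dot x,k+1,tY)-\overline b\,\cK(\dot x,k-1,tY).
\end{equation}

Let $\wh w=(n,m,\lam)$ tend to $(\dot x,k)$. This means that $\lam\to0$, that $\lam(n+m)\to\dot x$, and that eventually $m-n=k$, which we assume. The functions
$$
u_\ell(t)\eqdefa\cW_{m+\ell}(tY)-\cK(\dot x,k+\ell,tY),\qquad\ell\in\Z,
$$
vanish at $t=0$ and have modulus at most $2$. Subtracting \eqref{eq:systemK} from \eqref{eq:systemW} gives
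$$
u_\ell'=b\,u_{\ell+1}-\overline b\,u_{\ell-1}
+(b_{m+\ell+1}-b)\,\cW_{m+\ell+1}(tY)-\overline{(b_{m+\ell}-b)}\,\cW_{m+\ell-1}(tY).
$$
As $|\cW|\leq1$, Lemma \ref{lem:gronwall} yields, for every $N\geq1$,
$$
\bigl|\cW(\wh w,Y)-\cK(\dot x,k,Y)\bigr|\leq2e^{2|b|}\max_{|\ell|\leq N}|b_{m+\ell}-b|+2\,\frac{(2|b|)^N}{N!}\,.
$$
For fixed $\ell$, the number $2\lam(m+\ell)_+$ differs from $\lam(n+m)$ by at most $|\lam|(2|\ell|+|k|)$. It therefore tends to $\dot x$, and $b_{m+\ell}$ tends to $b$ by continuity of $\beta_Y$. So the upper limit of the left-hand side is at most $2(2|b|)^N/N!$. Letting $N$ go to infinity proves \eqref{eq:limit}.

To prove \eqref{eq:offdiag}, take $N=|m-n|$ and $u_\ell(t)\eqdefa\cW_{m+\ell}(tY)$. Then $u_\ell(0)=\delta_{n,m+\ell}=0$ for $|\ell|<N$. Since $m+N\leq(m+1)N$, we have $|b_{m+\ell}|\leq B\eqdefa|Y|\sqrt{2RN}$ for $|\ell|\leq N$. By \eqref{eq:systemW}, Lemma \ref{lem:gronwall} applies with $\rho=0$. Together with $N!\geq(N/e)^N$, it gives $|\cW_m(Y)|\leq2(2eB/N)^N$, which is \eqref{eq:offdiag}.
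\end{proof}

\section{The continuity and the decay of the Fourier transform}\label{s:proof}

We now prove Theorem \ref{th:main}, in any dimension $d$, starting with the continuity. For $\wh w=(\dot x,k)$ in $\Hh^d_0$, set $\lam=0$ and $\cW(\wh w,Y)\eqdefa\cK_d(\dot x,k,Y)$. For fixed $Y$, the function $\cW(\cdot,Y)$ is then continuous on $\Hh^d$. Indeed, near a point of $\Ht^d$ only $\lam$ varies, and \eqref{eq:defW} is continuous in $\lam\neq0$ by dominated convergence. At a point of $\Hh^d_0$, the limit along $\Ht^d$ is given by \eqref{eq:limit}, and the limit along $\Hh^d_0$ by the continuity of \eqref{eq:defK} in $\dot x$.

Formula \eqref{eq:defF} now makes sense on the whole of $\Hh^d$, and on $\Hh^d_0$ it reduces to \eqref{eq:boundary}. Since $|\cW|\leq1$, dominated convergence shows that it defines a continuous function, and
\begin{equation}\label{eq:sup}
\sup_{\Hh^d}|\wh f_\HH|\leq\|f\|_{L^1}.
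\end{equation}

It remains to see that $\wh f_\HH$ vanishes at infinity. By \eqref{eq:sup} and density, we may assume that $f$ is smooth and compactly supported. Consider the real, divergence free vector fields
$$
\cX_j\eqdefa\partial_{y_j}+2\eta_j\partial_s\andf\Xi_j\eqdefa\partial_{\eta_j}-2y_j\partial_s,
$$
and let $\delta_j$ be the $j$-th vector of the canonical basis of $\Z^d$. The first relation in \eqref{eq:ladder}, used in the variable $Y_j$, reads
$$
\bigl(\cX_j+i\sgn(\lam)\,\Xi_j\bigr)\bigl(e^{is\lam}\cW(n,m+\delta_j,\lam,Y)\bigr)
=-\sqrt{8|\lam|(m_j+1)}\;e^{is\lam}\cW(n,m,\lam,Y).
$$
Insert this in \eqref{eq:defF} and integrate by parts once. As $|\cW|\leq1$, we get
\begin{equation}\label{eq:ipp}
\sqrt{8|\lam|(|m|_\infty+1)}\;|\wh f_\HH(n,m,\lam)|\leq\max_{1\leq j\leq d}\bigl(\|\cX_jf\|_{L^1}+\|\Xi_jf\|_{L^1}\bigr).
\end{equation}

Let $\e>0$. By \eqref{eq:ipp}, there is an $R$ such that $|\wh f_\HH|\leq\e$ whenever $|\lam|(|m|_\infty+1)>R$. Since $|Y|$ is bounded on the support of $f$, Inequality \eqref{eq:offdiag} then provides an $N_0$ such that $|\wh f_\HH|\leq\e$ whenever $|\lam|(|m|_\infty+1)\leq R$ and $|m-n|_\infty>N_0$. The remaining points of $\Ht^d$ satisfy
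$$
|\lam|\leq R,\qquad|m-n|_\infty\leq N_0\andf|\lam(n+m)|_\infty\leq(2+N_0)R,
$$
so they lie in a closed ball of $\Hh^d$. Outside this compact set, $|\wh f_\HH|\leq\e$ holds on $\Ht^d$, hence on $\Hh^d$ by continuity. This completes the proof of Theorem \ref{th:main}.\qed

\section{The case of functions of the horizontal variable}\label{s:horizontal}

This section is devoted to Theorem \ref{th:horizontal}. As in \cite{bcd} and \cite{levy}, the point is to recognize a Riemann sum. Let
$$
\Psi(\wh w)\eqdefa\theta(\wh w)\int_{T^\star\R^d}\overline{\cW(\wh w,Y)}\,g(Y)\,dY
\andf S(\lam)\eqdefa|\lam|^d\sum_{n,m\in\N^d}\Psi(n,m,\lam).
$$
By Section \ref{s:proof} and dominated convergence, $\Psi$ is continuous on $\Hh^d$ and equals $(\cG_\HH g)\,\theta$ on $\Hh^d_0$. It is supported in a ball of some radius $R$ centered at the point $(0,0)$ of $\Hh^d_0$.

For $\pm\lam>0$ and $\dot x$ in $(\R_\pm)^d$, let $\nu=\nu(\dot x,\lam)$ be the element of $\N^d$ with components $\lfloor\dot x_j/(2\lam)\rfloor$. Each value of $\nu$ is taken on a cube of volume $(2|\lam|)^d$. Therefore
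$$
S(\lam)=2^{-d}\sum_{k\in\Z^d}\int_{(\R_\pm)^d}\Psi(\nu,\nu+k,\lam)\,d\dot x,
$$
where the integrand is taken to be $0$ if $\nu+k\notin\N^d$. This integrand is bounded by $\sup|\Psi|$. It vanishes unless $|k|_1\leq R$ and $|\dot x|_\infty\leq2|\lam|(|\nu|_\infty+1)\leq2R$. If no component of $\dot x$ is zero, then $\nu+k$ is in $\N^d$ for small $|\lam|$, and $(\nu,\nu+k,\lam)$ tends to $(\dot x,k)$ as $\lam\to0^\pm$. Hence $S$ is bounded and, by dominated convergence,
$$
\lim_{\lam\to0^\pm}S(\lam)=\int(\cG_\HH g)\,\theta\,d\mu_\pm.
$$
Finally, integrating first with respect to $s$ in \eqref{eq:defF} gives
$$
\int\cF_\HH\bigl(g\otimes\chi(\e\cdot)\bigr)\,\theta\,d\wh w
=\int_\R\frac1\e\,\wh\chi\Bigl(\frac\lam\e\Bigr)S(\lam)\,d\lam=\int_\R\wh\chi(\tau)\,S(\e\tau)\,d\tau.
$$
The theorem follows by dominated convergence on each half-line.\qed

\appendix
\section{Basic facts on Hermite functions}

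In dimension one, let $Mu(x)\eqdefa xu(x)$, $A\eqdefa\partial+M$ and $C\eqdefa-\partial+M$. The Hermite functions are the real valued Schwartz functions
$$
H_m\eqdefa(2^mm!)^{-\frac12}C^mH_0\with H_0(x)\eqdefa\pi^{-\frac14}e^{-\frac{x^2}2},
$$
and we set $H_m=0$ for $m<0$. In dimension $d$, one takes $H_m\eqdefa H_{m_1}\otimes\cdots\otimes H_{m_d}$.

From $AH_0=0$ and $AC-CA=2$, we get $AC^mH_0=2m\,C^{m-1}H_0$ for $m\geq1$. Thus, for all $m$ in $\N$,
$$
AH_m=\sqrt{2m}\,H_{m-1}\andf CH_m=\sqrt{2m+2}\,H_{m+1}.
$$
As $C$ is the formal adjoint of $A$, this gives $\sqrt{2n+2}\,(H_{n+1}|H_m)_{L^2}=\sqrt{2m}\,(H_n|H_{m-1})_{L^2}$. Since $\|H_0\|_{L^2}=1$, orthonormality follows by induction. After rescaling, and with $a_m=\sqrt{2|\lam|m_+}$, the two relations become
\begin{equation}\label{eq:hermite}
(\partial+|\lam|M)H_{m,\lam}=a_mH_{m-1,\lam}\andf(\partial-|\lam|M)H_{m,\lam}=-a_{m+1}H_{m+1,\lam}.
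\end{equation}
They also hold for $m<0$, since both sides then vanish.

\end{document}
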